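# Secure load-side control and contingency analysis in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmission grid must be operated so that no line is overloaded after another line fails. For a network with $m$ lines, this $N-1$ criterion consists of about $m^2$ constraints. Their number is a basic obstacle to fast security assessment and to including security in distributed frequency control.

In this paper we show that, in the DC model, any fixed tolerance removes the quadratic cost, for every topology and arbitrary susceptances. Up to an error $\varepsilon$, the redistribution of flows after any fixed number of line outages is a concatenation of polylogarithmically many scaled patterns. The patterns come from one family that is computed in nearly linear time. This gives complete $N-1$ contingency analysis in nearly linear time. It also gives a globally convergent load-side controller, with a nearly linear number of states, whose equilibria are exactly $N-1$ secure and nearly optimal. We prove that the tolerance is necessary: under the strong exponential time hypothesis, exact security assessment takes essentially quadratic time.

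## I. Introduction

After a disturbance, a power network must be rebalanced at nominal frequency and at an operating point that respects its line limits. Mallada, Zhao and Low [1] showed that controllable loads can do this optimally and in a distributed way. Their controller imposes the limits on virtual flows, with a constant number of states per bus and line. Later designs cover generators, capacity limits and richer dynamics [2]–[4].

These controllers enforce the limits of the intact network. Operators require more: the limits must also hold after the loss of any one line, and often after selected multiple outages [5]. The framework of [1] accepts such constraints, since they are linear in the flows. However, it needs a multiplier for each pair of an outaged line and a monitored line, and so it no longer scales. The same pairs appear when one only wants to check that an operating point is secure.

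Existing work on this bottleneck follows three approaches. The first evaluates line outage distribution factors (LODFs) by low-rank updates [5], [6]. It is exact, but it produces $m$ numbers per contingency. The second prunes contingencies by certified bounds [7], [8], or discards small factors and redundant constraints [9]. It is very effective on test systems, but its savings depend on the instance. On a ring, for example, all $m^2$ factors equal $\pm1$. The third combines Laplacian solvers with sketching to estimate effective resistances [10] or to locate the few large entries of an electrical flow [11]. An outage, however, can change most flows by a large amount. To our knowledge, no subquadratic guarantee valid for all networks was known, even at a constant tolerance.

*Contributions of this work:* We prove that the LODFs of every network can be compressed to nearly linear size, in nearly linear time, with a uniform bound on the error of each entry (Theorem 1). The result covers up to $k$ simultaneous outages for any fixed $k$. It needs no sparsity, planarity or separator assumption, and the range of the susceptances enters only through its logarithm.

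We draw two consequences. First, $N-1$ security can be enforced by a load-side controller of nearly linear size that converges for all positive gains (Theorem 3). Second, the worst overload caused by a contingency can be approximated in polylogarithmic time, so a complete $N-1$ analysis takes nearly linear time (Theorem 8). A lower bound shows that both a tolerance and a polynomial dependence on it are needed (Theorem 9).

The compression resembles a hierarchical matrix [12], but it uses no geometry. It rests on two facts. The effect of an outage is the median of three ordinary power flows with bounded injections (Lemma 4). Also, lines that are neighbors for the random walk respond almost proportionally to an injection at almost any bus (Lemma 6). Spanning-tree formulas for distribution factors are well known [13], [14]. We apply them to $2\times2$ minors, which detect where two flows branch apart.

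## II. Preliminaries

We write $\mathbf 1_a$ for a coordinate vector and $[\cdot]^+$ for the entrywise positive part. Logarithms are to base 2. Running times count operations on real numbers. *With high probability* means with probability at least $1-m^{-c}$ for any prescribed constant $c$.

### A. Network Model

We use the model of [1]. The network is a connected graph $G(\mathcal N,\mathcal E)$ with $n$ buses and $m\ge2$ lines. Line $e$ is oriented from $e^+$ to $e^-$ and has susceptance $B_e>0$. Let $C$ be the incidence matrix, $B=\mathrm{diag}(B_e)$, $L_B=CBC^T$ and $\kappa=\max B_e/\min B_e$. With generator buses $\mathcal G$ and load buses $\mathcal L$, the dynamics are

$$
\begin{aligned}
M_i\dot\omega_i&=P_i^{in}-d_i-D_i\omega_i-(CP)_i, && i\in\mathcal G,\\
0&=P_i^{in}-d_i-D_i\omega_i-(CP)_i, && i\in\mathcal L,\\
\dot P&=BC^T\omega .
\end{aligned}\tag{1}
$$

Here $\omega_i$ is the frequency deviation, $d_i$ is the controllable load, $P^{in}$ is constant, and $M_i,D_i>0$.

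A *potential flow* is a vector of the form $BC^T\theta$, and we assume that $P(0)$ is one. A potential flow is determined by its injections $CP$. The potential flow that transfers one unit between two buses has entries in $[-1,1]$. A *circulation* is a flow with zero injections.

### B. Operational Constraints

Scheduled inter-area transfers are written $\hat CP=\hat P$, where $\hat C$ has at most two nonzero entries per column. The line ratings are $\overline P_e>0$, and $\chi=\max\overline P_e/\min\overline P_e$.

A *contingency* is a set $S$ of at most $k$ lines such that $G-S$ is connected. If the injections stay fixed, the flows after the outage of $S$ are

$$P^S=P+K^SP_S ,\tag{2}$$

where $K^S\in\mathbb R^{\mathcal E\times S}$ is the LODF matrix [6]. Its column $e$ is the unique circulation that equals $-1$ on $e$, vanishes on $S\setminus\{e\}$, and is a potential flow on $G-S$. Thus $|K^S_{fe}|\le1$.

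For a list $\mathcal S$ of contingencies, the *secure region* is

$$\mathcal P=\{P:\ |P|\le\overline P,\ \ |P^S|\le\overline P\text{ for all }S\in\mathcal S\}.$$

The $N-1$ criterion is the case where $\mathcal S$ consists of all single lines that are not bridges.

### C. Algorithmic Tools

Random walks choose edges in proportion to $B_e$. A *random spanning tree* $T$ has probability proportional to $\prod_{e\in T}B_e$. We use four known facts.

- **(F1)** A potential flow is the expectation of the flow with the same injections on $T$. The path in $T$ between two buses is distributed as the loop-erased random walk [13, Ch. 4]. One can sample $T$ within total variation $\delta$ in time $O(m\log m\log(m/\delta))$ [15]. We take $\delta$ inverse polynomial and treat the samples as exact.
- **(F2)** With high probability one can construct a symmetric linear operator $Z$ with $(1-\delta)L_B^\dagger\preceq Z\preceq(1+\delta)L_B^\dagger$. Constructing it and applying it each take time $m\log^{O(1)}(m\kappa/\delta)$ [16].
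- **(F3)** A scaled Gaussian matrix with $O((k+\log(1/\delta))/\eta^2)$ rows preserves all norms in a fixed $k$-dimensional subspace within $1\pm\eta$, with probability $1-\delta$ [17].
- **(F4)** There is a random matrix $\Phi$ with $(\eta^{-1}\log(m/\delta))^{O(1)}$ rows and the following property. For any fixed $y\in\mathbb R^m$, one can compute from $\Phi y$, within the same bound on time, a sparse $\hat y$ with $\|\hat y-y\|_\infty\le\eta\|y\|_2$, with probability $1-\delta$ [18], [19].

## III. Secure load-side control

We seek a controller that drives (1) to a solution of the following secure optimal load control problem. It is the problem of [1] with the line limits replaced by the secure region.

**Problem 1 (S-OLC).**

$$
\begin{aligned}
\underset{d,\omega,\theta}{\text{minimize}}\quad&\textstyle\sum_{i}c_i(d_i)\\
\text{subject to}\quad&P^{in}-d-D\omega=L_B\theta,\qquad\omega=0,\\
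&\hat CBC^T\theta=\hat P,\qquad BC^T\theta\in\mathcal P .
\end{aligned}
$$

Fix $\varepsilon\in(0,1)$. The *derated problem* is Problem 1 with every rating multiplied by $1-\varepsilon$.

**Assumption 1 (Cost function).** Each $c_i$ is twice continuously differentiable on an open interval, has $c_i''\ge\alpha>0$, and tends to $+\infty$ at the ends of that interval.

**Assumption 2 (Feasibility).** The derated problem has a feasible point of finite cost.

### A. Flow Pattern Reformulation

A *pattern* is a set of lines $I$ together with a vector $\gamma\in[-1,1]^I$. We write $\Lambda(\varepsilon)$ for any quantity bounded by

$$\big(2^k\,\varepsilon^{-1}\log(m\kappa)\big)^{O(1)},$$

where the exponent is an absolute constant. Our main result is proved in Section V.

**Theorem 1 (Flow patterns).** *For every network and all $k$ and $\varepsilon$, a randomized algorithm builds in time $m\Lambda(\varepsilon)$ a data structure and a family of patterns $(I_j,\gamma^j)$. Each line belongs to at most $\Lambda(\varepsilon)$ of the sets $I_j$.*

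*With high probability, the following holds for all contingencies $S$ simultaneously. Given $S$, the data structure returns in time $\Lambda(\varepsilon)$ a set of indices $J(S)$ and vectors $u^{S,j}\in\mathbb R^S$, $j\in J(S)$. The sets $I_j$, $j\in J(S)$, partition $\mathcal E$, and*

$$\big|K^S_{fe}-\gamma^j_f\,u^{S,j}_e\big|\le\varepsilon\qquad\text{for all }j\in J(S),\ f\in I_j,\ e\in S.\tag{3}$$

All lines of a pattern see a contingency through a single number. We can therefore replace all the contingencies that use a pattern by two variables, which bound that number from above and below. This gives the next lemma. The proofs of all lemmas are in the Appendix.

**Lemma 2 (Compact security constraints).** *In time $(m+|\mathcal S|)\Lambda(\varepsilon/\chi)$ one can write down a system of linear inequalities in $P$ and auxiliary variables $z$. It has at most $(m+|\mathcal S|)\Lambda(\varepsilon/\chi)$ nonzero coefficients. With high probability, the projection $\hat{\mathcal P}$ of its solution set onto $P$ satisfies*

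$$(1-\varepsilon)\mathcal P\subseteq\hat{\mathcal P}\subseteq\mathcal P.\tag{4}$$

### B. Distributed Secure Load-side Control

Following [1], we impose the constraints on virtual flows $BC^T\phi$. Let $x=(\phi,z)$. Write the inequalities of Lemma 2, together with the inter-area constraints as pairs of inequalities, in the form $Ax\le\bar a$. The controller is

$$
\begin{aligned}
d_i&=c_i'^{-1}(\lambda_i+\omega_i), & \dot\lambda&=Z_\lambda(P^{in}-d-L_B\phi),\\
\sigma&=[\rho+Ax-\bar a]^+, & \dot\rho&=Z_\rho(\sigma-\rho),\\
&& \dot x&=X\big((L_B\lambda,0)-A^T\sigma\big),
\end{aligned}\tag{5}
$$

where $Z_\lambda,Z_\rho,X$ are arbitrary positive diagonal matrices. The first row is taken from [1]. The multipliers follow the augmented primal-dual dynamics of [20], which damp the variables $z$.

Each security constraint involves at most $k$ lines and one auxiliary variable. For the $N-1$ criterion, the number of states, the number of communication links, and the cost of evaluating (5) are all $m\Lambda(\varepsilon/\chi)$. The links need not follow the transmission lines.

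## IV. Optimality and Convergence

**Theorem 3 (Global convergence).** *Let Assumptions 1 and 2 and the inclusions (4) hold. For all positive gains, every trajectory of (1) and (5) converges to an equilibrium. At that equilibrium $\omega=0$, $\hat CP=\hat P$ and $P\in\mathcal P$. Its cost is at most the optimal cost of the derated problem.*

*Proof.* Consider minimizing $\sum_ic_i(d_i)$ subject to $P^{in}-d=L_B\phi$ and $Ax\le\bar a$. By (4), its feasible points are secure and its optimal value is at most that of the derated problem. The feasible loads form a polyhedron and the cost is coercive, so a minimizer exists. The constraints are affine, so multipliers exist as well:

$$
\begin{gathered}
c'(d^*)=\lambda^*,\qquad P^{in}-d^*=L_B\phi^*,\\
(L_B\lambda^*,0)=A^T\rho^*,\qquad\rho^*=[\rho^*+Ax^*-\bar a]^+ .
\end{gathered}\tag{6}
$$

Set $P^*=BC^T\phi^*$ and $\sigma^*=\rho^*$, and denote deviations from these values by tildes.

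Each $c_i'^{-1}$ is increasing and Lipschitz on $\mathbb R$. Hence (1) determines $\omega_{\mathcal L}$ as a Lipschitz function of $(P,\lambda)$, and the closed loop is a Lipschitz differential equation. Let

$$2U=\sum_{i\in\mathcal G}M_i\omega_i^2+\tilde P^TB^{-1}\tilde P+\tilde\lambda^TZ_\lambda^{-1}\tilde\lambda+\tilde x^TX^{-1}\tilde x+\tilde\rho^TZ_\rho^{-1}\tilde\rho .$$

Differentiation gives

$$\dot U=-\omega^TD\omega-(\omega+\tilde\lambda)^T\tilde d-\tilde\sigma^TA\tilde x+\tilde\rho^T(\tilde\sigma-\tilde\rho).$$

Since $[\cdot]^+$ is firmly nonexpansive, $\tilde\sigma^T(\tilde\rho+A\tilde x)\ge\|\tilde\sigma\|^2$. Also $\omega+\tilde\lambda=c'(d)-c'(d^*)$. Therefore

$$\dot U\le-\omega^TD\omega-\alpha\|\tilde d\|^2-\|\sigma-\rho\|^2 .$$

Trajectories are thus bounded. By LaSalle's principle, $\omega=0$, $d=d^*$ and $\sigma=\rho$ on the limit set. There $\lambda$, $P$ and $\rho$ are constant. So $\dot x$ is constant, and it vanishes by boundedness.

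Every limit point therefore satisfies (6) and $CP=L_B\phi$. Since $P(t)$ remains a potential flow, $P=BC^T\phi$ at that point. Centering $U$ at one such point shows that the whole trajectory converges to it. ∎

## V. Construction of the Flow Patterns

We first replace each line by a path of six edges of susceptance $6B_e$, and identify the line with the third edge of its path. This changes neither the line flows nor $K^S$. Distinct lines now have no common endpoint. In this section and in the proofs of its lemmas, $G$, $n$ and $m$ refer to the subdivided graph.

Fix an original bus $o$. The *shift factor* $h_f(b)\in[-1,1]$ is the flow on edge $f$ when one unit is transferred from $b$ to $o$. We have

$$L_Bh_f=B_f(\mathbf 1_{f^+}-\mathbf 1_{f^-}),\qquad h_f(o)=0,$$

so $h_f$ is harmonic away from the endpoints of $f$.

Let $\eta\in(0,1)$ be an accuracy parameter. Sample $O(\eta^{-4}\log m)$ random spanning trees and store their preorder numberings. By (F1) and Hoeffding's inequality, averaging over the trees gives estimates with

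$$|\hat h_f(b)-h_f(b)|\le\eta^2/2\qquad\text{for all }f,b,\tag{7}$$

with high probability. Each estimate is evaluated in time $\Lambda(\eta)$.

### A. From Outages to Injections

The textbook formula for an LODF divides a difference of shift factors by a number that may be tiny. It therefore cannot be used with (7). The next lemma avoids the division.

Fix a piecewise polynomial $C^2$ function $\beta$ with period one and mean one that vanishes outside $[0,1/6]$ modulo one. For $t=0,1,2$, put $\beta_t(\cdot)=\beta(\cdot-t/3)$.

**Lemma 4 (Outages as medians).** *Let $S$ be a contingency, $e\in S$ and $G'=G-(S\setminus\{e\})$. Let $h'$ be the shift factors of $G'$, taken to be zero on removed lines. Let $v=h'_e$, and let $\ell$ be column $e$ of $K^S$. For an edge $g$ of $G'$, define*

$$
\begin{aligned}
\Delta_g&=v(g^+)-v(g^-)-\mathbf 1[g=e],\\
\xi^t_g&=\int_0^1\beta_t'\big(v(g^-)+r\Delta_g\big)\big(r\mathbf 1_{g^+}+(1-r)\mathbf 1_{g^-}\big)\,dr .
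\end{aligned}
$$

*Let $p$ be the probability distribution on the edges of $G'$ with $p_g\propto B_g\Delta_g^2$. Then, for every edge $f$,*

$$\ell_f=\underset{t=0,1,2}{\mathrm{median}}\ \ \mathbb E_{g\sim p}\langle\xi^t_g,h'_f\rangle .\tag{8}$$

The vectors $\xi_g^t$ have bounded $\ell_1$ norm, so a few samples from $p$ suffice to estimate (8). This leads to the following representation.

**Lemma 5 (Few buses determine an outage).** *There are $\Gamma=2^{O(k)}$ and $s=O(k^2\eta^{-2}\log m)$ such that, after preprocessing in time $m\Lambda(\eta)$, the following holds with high probability. For every contingency $S$, one can compute a set $Y$ of at most $s$ buses and maps $\Psi_e:\mathbb R^Y\to\mathbb R$, $e\in S$, with*

$$
\begin{gathered}
\Psi_e(\gamma u)=\gamma\Psi_e(u)\ \ (\gamma\in\mathbb R),\qquad|\Psi_e(u)-\Psi_e(u')|\le\Gamma\|u-u'\|_\infty,\\
|K^S_{fe}-\Psi_e(h_f|_Y)|\le\Gamma\eta\quad\text{for all lines }f .
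\end{gathered}
$$

*Computing these objects, and evaluating $\Psi_e$, takes time $\Lambda(\eta)$.*

Hence two lines whose shift factors are nearly proportional on $Y$ have nearly proportional LODFs.

### B. Proportional Shift Factors

The next lemma shows that such pairs of lines are abundant and that a random walk finds them.

**Lemma 6 (Neighboring lines).** *Let $F$ be a set of at least two lines. For $f\in F$, let $R_f$ be the set of endpoints of the other lines of $F$. For each $f$ there are an endpoint $y$ of $f$, a distribution $\nu_f$ on $R_f$, and functions $\tau_{f,w}:\mathcal N\to[0,\infty)$, indexed by $w\in\mathrm{supp}\,\nu_f$, such that:*

1. *The random walk from $y$ first enters $R_f$ at $w$ with probability at least $\nu_f(w)/2$.*
2. *If $f'$ is the line with endpoint $w$, then for all buses $a,b$,*
$$|h_f(a)h_{f'}(b)-h_f(b)h_{f'}(a)|\le\tau_{f,w}(a)+\tau_{f,w}(b).$$
3. *For every bus $b$, $\ \sum_{f\in F}\sum_w\nu_f(w)\,\tau_{f,w}(b)\le30\log n$.*

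The bound in item 3 does not grow with $|F|$. We can therefore merge lines repeatedly and create only a few exceptions in each round.

**Lemma 7 (Forest of lines).** *Let $\mu$ be a measure on the buses with $\mu(b)\ge\deg(b)$ and total mass $O(m)$. With high probability, one can compute in time $m\Lambda(\eta)$ a rooted forest on the lines, of depth $O(\log m)$, together with numbers $\gamma_f\in[-1,1]$ and sets of buses $W_f$, such that*

$$|h_f(b)-\gamma_fh_{\pi(f)}(b)|\le8\eta\quad(b\notin W_f),\qquad\sum_f\mu(W_f)=O(m\eta^{-2}\log^2m).\tag{9}$$

*Here $\pi(f)$ is the parent of $f$, and $h_{\pi(f)}=0$ if $f$ is a root.*

### C. Proof of Theorem 1

The proof has three steps:

- **Step 1:** We build several forests so that every small set of buses has few exceptions in one of them.
- **Step 2:** We read the patterns off these forests.
- **Step 3:** We answer a query and verify (3).

**Proof of step 1:** We use the reweighting method of Chazelle and Welzl [21]. The *load* of a bus in a forest is the number of sets $W_f$ that contain it. Start with weights $w(b)=1$, and apply Lemma 7 with

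$$\mu(b)=\deg(b)+m\,w(b)\Big/\sum_aw(a).$$

By (9), the $w$-average load is at most some $\lambda_0=O(\eta^{-2}\log^2m)$. Call a bus *overloaded* if its load exceeds $4s\lambda_0$. Overloaded buses carry at most a fraction $1/(4s)$ of the weight. Double their weights and repeat, until $q=\lceil2s\log n\rceil$ forests have been built.

The final total weight is at most $n\exp(q/(4s))$. So each bus is overloaded in at most $\log n+0.37q/s<q/s$ forests. Consequently, every set of at most $s$ buses has a forest in which none of them is overloaded.

**Proof of step 2:** Number the lines of each forest in preorder, so that subtrees are intervals. If $r$ is an ancestor of $f$, let $\gamma_{f,r}$ be the product of the numbers $\gamma_g$ along the path from $f$ to $r$, excluding $r$. We count $f$ as its own ancestor, with $\gamma_{f,f}=1$.

For every line $r$ and every dyadic interval $I$ inside its subtree, store the pattern $(I,(\gamma_{f,r})_{f\in I})$. Also store the zero pattern on every dyadic interval. Each line belongs to $O(q\log^2m)$ patterns. For each bus and each forest, store the list of lines $f$ whose set $W_f$ contains that bus.

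**Proof of step 3:** Given $S$, compute $Y$ and $\Psi_e$ by Lemma 5. Choose a forest in which no bus of $Y$ is overloaded. Mark the lines $f$ with $W_f\cap Y\ne\emptyset$; there are at most $4s^2\lambda_0$ of them.

Let $r(f)$ be the nearest marked ancestor of $f$. Summing (9) along the path from $f$ to $r(f)$ gives

$$\|h_f|_Y-\gamma_{f,r(f)}\,h_{r(f)}|_Y\|_\infty=O(\eta\log m).$$

If $f$ has no marked ancestor, the same argument gives $\|h_f|_Y\|_\infty=O(\eta\log m)$.

The marked subtrees cut the preorder into $O(s^2\lambda_0)$ intervals. On each of them, $r(f)$ is constant or undefined. Split each interval into $O(\log m)$ dyadic intervals. On those with a marked ancestor $r$, return the pattern of $r$ with $u_e=\Psi_e(\hat h_r|_Y)$. On the others, return the zero pattern.

By Lemma 5 and (7), the left side of (3) is $O(\Gamma\eta\log m)$. Taking $\eta$ to be a small constant multiple of $\varepsilon/(\Gamma\log m)$ proves (3) and the stated running times. ∎

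## VI. Contingency Analysis

For a given flow $P$, the *overload* caused by $S$ is

$$\mathcal O(S)=\max_f\big(|P^S_f|-\overline P_f\big).$$

**Theorem 8 (Fast screening).** *Given a network, its ratings and a flow $P$, preprocessing in time $m\Lambda(\varepsilon)$ suffices for the following, with high probability. For every contingency $S$, one can compute $\mathcal O(S)$ within $\varepsilon\sum_{e\in S}|P_e|$ in time $\Lambda(\varepsilon)$. One also obtains a line that attains $\mathcal O(S)$ within twice this error.*

*In particular, all $N-1$ contingencies are screened in total time $m\Lambda(\varepsilon)$, and all $N-k$ contingencies in total time $m^k\Lambda(\varepsilon)$.*

*Proof.* For each pattern, precompute the convex piecewise linear function

$$t\mapsto\max_{f\in I_j}\big(|P_f+\gamma^j_ft|-\overline P_f\big).$$

It is the upper envelope of $2|I_j|$ affine functions. It is built in time $O(|I_j|\log m)$, and it is evaluated, along with a maximizing line, in time $O(\log m)$. For each $j\in J(S)$, evaluate it at $t=\langle u^{S,j},P_S\rangle$, and take the largest value. The error bound follows from (2) and (3). ∎

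The tolerance cannot be removed. The randomized strong exponential time hypothesis (SETH) implies the following [22]. Given two sets of $N$ vectors in $\{0,1\}^d$, no algorithm decides in time $N^{2-c}d^{O(1)}$, for a constant $c>0$, whether a vector of the first set is orthogonal to a vector of the second.

**Theorem 9 (Exact screening is quadratic).** *Under SETH, for no constant $c>0$ can $N-1$ security of given injections be decided in time $O(m^{2-c})$. This holds even for rational data with $O(\log m)$ bits. Likewise, the $N-1$ screening of Theorem 8 cannot be done in time $m^{2-c}\varepsilon^{-o(1)}$.*

*Proof.* Let $\mathcal U,\mathcal W$ be the two sets, with $0\notin\mathcal W$, and put $\delta=1/(24Nd^3)$. Take a hub $o$ and buses $j\in\{1,\dots,d\}$, $x_u$ for $u\in\mathcal U$, and $y_w$ for $w\in\mathcal W$. Add the following lines:

- a line of susceptance $1$ from each of these buses to $o$;
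- a line $x_uj$ of susceptance $\delta$ whenever $u_j=0$;
- a line $y_wj$ of susceptance $\delta^2$ whenever $w_j=1$.

Thus $m=O(Nd)$. Inject one unit at every $y_w$ and withdraw the total at $o$. Give each line $x_uo$ the rating $\delta(1-\frac1{2d})$, and give all other lines the rating $3$.

With $\theta_o=0$, all phases lie in $[0,1]$. Each line $y_wo$ carries between $1-d\delta^2$ and $1$. Every other line carries at most $Nd\delta^2$. Since $|K^S_{fe}|\le1$, only the outage of a line $y_wo$ can cause an overload, and only on a line $x_uo$.

Remove $y_wo$ and transfer one unit from $y_w$ to $o$. Let $v$ be the potential, with $v_o=0$. Each $v_j$ is the flow on a line, so $v_j\in[0,1]$. By the maximum principle, $v\in[0,1]$ at every bus other than $y_w$.

Let $|w|$ be the number of ones in $w$. The $|w|$ remaining lines at $y_w$ then each carry $1/|w|$, up to $\delta^2$. Flow conservation at $j$ gives $|v_j-w_j/|w||\le2N\delta$. Conservation at $x_u$ gives

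$$|v_{x_u}-\delta\varsigma|\le3Nd^2\delta^2,\qquad\varsigma=1-\langle u,w\rangle/|w| .$$

So the post-outage flow on $x_uo$ differs from $\delta\varsigma$ by at most $6Nd^2\delta^2=\delta/(4d)$.

If $\langle u,w\rangle=0$ then $\varsigma=1$, and otherwise $\varsigma\le1-1/d$. Hence the network is insecure exactly when an orthogonal pair exists. The margin is at least $\delta/(4d)$ in either case, so screening with $\varepsilon=\delta/(8d)$ also decides the question. ∎

## VII. Concluding remarks

In the DC model of any network, the $m^2$ constraints of the $N-1$ criterion have an approximate description of nearly linear size, and it can be found in nearly linear time. Load-side control can therefore restore frequency and reach a secure, nearly optimal operating point with only a polylogarithmic increase in controller size, for a fixed tolerance and a bounded ratio of ratings.

The guarantees concern steady states and outages that do not island the network. As in the basic controller of [1], each bus must know $P_i^{in}-d_i$. We have not optimized the exponent in $\Lambda$ and make no claim about speed on present-day grids. It remains open whether, for $k\ge2$, the worst of all $N-k$ contingencies can be found without enumerating them.

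## Appendix

### A. Proof of Lemma 2

Apply Theorem 1 with accuracy $\varepsilon/(2k\chi)$. When $|P|\le\overline P$, the estimate $P_f+\gamma_f^j\langle u^{S,j},P_S\rangle$ differs from $P^S_f$ by at most $\varepsilon\overline P_f/2$.

Introduce variables $z_j^-,z_j^+$ for each pattern used by some $S\in\mathcal S$. Impose $|P|\le\overline P$ and

$$
\begin{aligned}
z_j^-\le\langle u^{S,j},P_S\rangle\le z_j^+,&\qquad S\in\mathcal S,\ j\in J(S),\\
|P_f+\gamma_f^jz_j^\pm|\le(1-\varepsilon/2)\overline P_f,&\qquad f\in I_j .
\end{aligned}
$$

If these inequalities hold, then by convexity every estimate has modulus at most $(1-\varepsilon/2)\overline P_f$. Hence $P\in\mathcal P$.

Conversely, if $P\in(1-\varepsilon)\mathcal P$, every estimate obeys this bound. We may then take $z_j^-$ and $z_j^+$ to be the least and greatest value of $\langle u^{S,j},P_S\rangle$. The size bound follows from Theorem 1. ∎

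### B. Proof of Lemma 4

All matrices here refer to $G'$. Since $L_Bv=B_e(\mathbf 1_{e^+}-\mathbf 1_{e^-})$, the vector $B\Delta$ is a circulation, and it is a potential flow on $G'-e$. Since $e$ is not a bridge of $G'$, we have $Q:=-B_e\Delta_e>0$. Therefore $\ell=B\Delta/Q$. Moreover

$$\Delta^TB\Delta=(B\Delta)^T(C^Tv-\mathbf 1_e)=Q,$$

so $p_g=\ell_g\Delta_g$.

Next we show that $|\Delta_g|\le1/6$. By flow conservation, $\Delta$ is constant on each path of six edges, and it is zero on a path with a removed edge. On the path containing $e$ we have $|\ell_g|=1$, so $6|\Delta_g|\le\sum p=1$. On any other path,

$$6|\Delta_g|\le\max v-\min v=v(e^+)-v(e^-)<1.$$

Let $H$ be a periodic function with $H'=1-\beta_t$, and consider the potential $H(v)/Q$. Since $v(g^+)\equiv v(g^-)+\Delta_g$ modulo one, its flow on $g$ is

$$\ell_g(1-\bar\beta_g),\qquad\bar\beta_g=\int_0^1\beta_t(v(g^-)+r\Delta_g)\,dr .$$

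As $C\ell=0$, its injection at a bus $b$ is $\sum_gC_{bg}\ell_g(\beta_t(v(b))-\bar\beta_g)$. Integration by parts shows that this injection vector equals $\sum_gp_g\xi_g^t$. Thus

$$\mathbb E_{g\sim p}\langle\xi_g^t,h'_f\rangle=\ell_f(1-\bar\beta_f).$$

The arc from $v(f^-)$ to $v(f^-)+\Delta_f$ has length at most $1/6$. It meets at most one of the three sets $\{\beta_t\ne0\}$. So $\bar\beta_f=0$ for at least two values of $t$, which proves (8). On removed lines both sides of (8) vanish. ∎

### C. Proof of Lemma 5

Write $S=\{e_1,\dots,e_k\}$; smaller sets are treated in the same way. Let $h^j$ be the shift factors after removing $e_1,\dots,e_j$. Let $\ell^j,v_j,p^j$ be the objects of Lemma 4 for the outage of $e_j$ after $e_1,\dots,e_{j-1}$. Applying (2) one line at a time gives

$$h_f^{j-1}=h_f+\sum_{i<j}\ell^i_fv_i,\qquad v_j=h_{e_j}+\sum_{i<j}\ell^i_{e_j}v_i,\tag{10}$$

and

$$K^S_{fe}=\sum_ja_{je}\ell_f^j,\qquad a_{je}=\mathbf 1[e=e_j]+\sum_{i<j}\ell^i_{e_j}a_{ie}.\tag{11}$$

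All values of $\ell^j$, $v_j$ and $h^j$ lie in $[-1,1]$.

*Approximating $p^j$.* Let $\Omega=I-B^{1/2}C^TL_B^\dagger CB^{1/2}$, the orthogonal projection onto $\ker(CB^{1/2})$. Let $x^j$ be the component of $\Omega\mathbf 1_{e_j}$ orthogonal to $\Omega\mathbf 1_{e_1},\dots,\Omega\mathbf 1_{e_{j-1}}$. It is the projection of $\mathbf 1_{e_j}$ onto the scaled circulations that vanish on $e_1,\dots,e_{j-1}$. So it is proportional to $B^{1/2}\Delta$, and $p^j_g\propto(x_g^j)^2$.

For $u$ supported on $S$ we have $\|\Omega u\|=\min_\theta\|u-B^{1/2}C^T\theta\|$. Join the endpoints of each line of $S$ by a path in $G-S$ and apply the Cauchy–Schwarz inequality. This gives

$$\|u\|\le(1+\sqrt{k\kappa n})\,\|\Omega u\|.$$

Define $\tilde\Omega$ by replacing $L_B^\dagger$ with the operator of (F2), taking $\delta=\eta^2/(1+\sqrt{k\kappa n})$. Then $\|\tilde\Omega u-\Omega u\|\le\eta^2\|\Omega u\|$ for all such $u$.

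As in [10], the product $\Phi\tilde\Omega$ can be precomputed for any matrix $\Phi$, with one application of (F2) per row. Do this for a Gaussian $\Phi$ from (F3) with distortion $\eta^2$. Given $S$, minimize $\|\Phi\tilde\Omega u\|$ over vectors $u$ supported on $\{e_1,\dots,e_j\}$ with $u_{e_j}=1$.

The minimizer satisfies $\|\Omega u\|^2\le(1+O(\eta^2))\|x^j\|^2$. By Pythagoras' theorem, $\tilde x=\tilde\Omega u$ satisfies $\|\tilde x-x^j\|=O(\eta)\|x^j\|$. So the distribution $\tilde p_g\propto\tilde x_g^2$ is within $O(\eta)$ of $p^j$ in total variation.

*Sampling.* We use exponential scaling, as in [23]. Let $E_g$ be independent standard exponential variables and put $y_g=\tilde x_g/\sqrt{E_g}$. The index of the largest $|y_g|$ has distribution $\tilde p$.

Let $\zeta=\min_gE_g/\tilde p_g$, which is standard exponential. Given $\zeta$ and its index, the other values $E_g/\tilde p_g$ exceed $\zeta$ by independent exponentials of rates $\tilde p_g$. Two bounds follow.

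- The two largest values of $y_g^2$ are within a factor $1+\eta$ with probability at most $\eta\,\mathbb E\zeta=\eta$.
- $\mathbb E[\|y\|_2^2/\|y\|_\infty^2]\le1+\mathbb E\sum_g\zeta\tilde p_g\ln(1+1/(\zeta\tilde p_g))=O(\log m)$.

Therefore (F4), with accuracy a small multiple of $\eta^{3/2}/\sqrt{\log m}$, identifies the largest coordinate with probability $1-O(\eta)$. The required sketch of $y$ is linear in $u$, so it is a combination of at most $k$ precomputed columns.

We store $O(k\eta^{-2}\log m)$ independent sketches of this kind. For each $j$ they give independent samples from a distribution within $O(\eta)$ of $p^j$. By Hoeffding's inequality and a union bound over $S,j,f,t$, the sample means approximate all the expectations in (8) within $O(\eta)$, with high probability. Let $Y$ consist of the endpoints of all edges sampled for $S$.

*The maps.* Recursively in $j$, define for $b\in Y$ and $u\in\mathbb R^Y$

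$$
\begin{aligned}
\hat v_j(b)&=\Big[\hat h_{e_j}(b)+\sum_{i<j}\Psi^i(\hat h_{e_j}|_Y)\,\hat v_i(b)\Big]_{-1}^{1},\\
\Psi^j(u)&=\underset{t}{\mathrm{median}}\ \Big\langle\hat\xi^{j,t},\ u+\sum_{i<j}\Psi^i(u)\,\hat v_i\Big\rangle .
\end{aligned}
$$

The brackets denote clipping to $[-1,1]$. The vector $\hat\xi^{j,t}$ is the sample mean of $\xi^t_g$, computed with $\hat v_j$ in place of $v_j$.

The vectors $\xi_g^t$ are bounded in $\ell_1$ and are Lipschitz in $v$, with absolute constants. The median of three numbers is 1-Lipschitz and commutes with multiplication by any real number. So $\Psi^j$ is homogeneous and $2^{O(j)}$-Lipschitz.

Let $\delta_j'=\|\hat v_j-v_j|_Y\|_\infty$ and $\delta_j=\max_f|\ell_f^j-\Psi^j(h_f|_Y)|$. From (7), (8) and (10),

$$\delta_j'\le2^{O(j)}\eta+\sum_{i<j}(\delta_i+\delta_i'),\qquad\delta_j=O\Big(\eta+\delta_j'+\sum_{i<j}(\delta_i+\delta_i')\Big).$$

Hence both errors are $2^{O(j)}\eta$.

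Finally, compute $\hat a_{je}$ from (11), using the clipped values $\Psi^i(\hat h_{e_j}|_Y)$ in place of $\ell^i_{e_j}$. Then $|\hat a_{je}|\le2^j$ and $|\hat a_{je}-a_{je}|\le2^{O(k)}\eta$. The maps $\Psi_e=\sum_j\hat a_{je}\Psi^j$ have the required properties. ∎

### D. Proof of Lemma 6

Let $R$ be the set of all endpoints of lines in $F$, and let $G^\sharp$ be the Kron reduction of $G$ onto $R$. Its edges are the lines of $F$, together with edges of susceptance $B^\sharp_{uw}$ given by the Schur complement of the Laplacian of $G-F$. For injections on $R$, it has the same flows on $F$ as $G$. Its random walk has the same hitting distributions on subsets of $R$.

Let $f$ have endpoints $x,y$. Let $s_x,s_y$ be the total susceptances in $G^\sharp$ from these endpoints to $R_f$, and name the endpoints so that $s_y\ge s_x$. Put $\nu_f(w)=B^\sharp_{yw}/s_y$.

*Item 1.* Let $b_0$ be the total susceptance between $x$ and $y$ in $G^\sharp$. The Green function of the walk killed on $R_f$ takes at $(y,y)$ the value

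$$\frac{s_x+b_0}{s_xs_y+b_0(s_x+s_y)}\ge\frac1{s_x+s_y}\ge\frac1{2s_y}.$$

Multiplying by $B^\sharp_{yw}$ gives the probability of entering $R_f$ along the edge $yw$. This proves item 1.

*Reduction to $R$.* Let $f'$ have endpoints $w,w'$. Let $\mathcal D(a,b,c)$ be the determinant whose columns are the values of $(1,h_f,h_{f'})$ at $a,b,c$. The left side of item 2 is $|\mathcal D(a,b,o)|$. We will find functions $\tau^0_{f,w}\ge0$ on $R$ such that, for $a,b,c\in R$,

$$|\mathcal D(a,b,c)|\le\tau^0_{f,w}(a)+\tau^0_{f,w}(b)+\tau^0_{f,w}(c),\qquad\sum_{f,w}\nu_f(w)\tau^0_{f,w}(b)\le20\log n.\tag{12}$$

The function $\mathcal D$ is harmonic off $R$ in each argument. So (12) remains true on all of $\mathcal N$ when $\tau^0$ is extended harmonically. Then $\tau=\tau^0+\tau^0(o)/2$ satisfies items 2 and 3.

*A tree formula.* We may assume that $a,b,c\in R$ are distinct. Let $T$ be a random spanning tree of $G^\sharp$. Let $C_0$ be the incidence matrix of $G^\sharp$ without row $c$, and let $B_0$ be its diagonal matrix of susceptances. Let $\mathcal M$ and $\mathcal M_T$ map injections, withdrawn at $c$, to flows in $G^\sharp$ and in $T$ respectively.

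For $\Xi=t_1\mathbf 1_a\mathbf 1_f^T+t_2\mathbf 1_b\mathbf 1_{f'}^T$, the Cauchy–Binet formula gives

$$\det(I+\Xi\mathcal M)=\frac{\det((C_0+\Xi)B_0C_0^T)}{\det(C_0B_0C_0^T)}=\mathbb E\det(I+\Xi\mathcal M_T).$$

Comparing the coefficients of $t_1t_2$ shows that $\mathcal D$ is the expectation of the same determinant computed in $T$.

In $T$, that determinant is $\pm1$ on the following event $\mathcal A$, and zero otherwise: $f,f'\in T$, and $a,b,c$ lie in three different components of $T-f-f'$. Hence $|\mathcal D|\le\Pr(\mathcal A)$.

*An exchange.* Let $g$ be the edge $yw$ of $G^\sharp$. For $T\in\mathcal A$, let $g'$ be the first edge on the path in $T$ from $f$ to $f'$. It joins $\{x,y\}$ to $R_f$. Then $T'=T-g'+g$ is a spanning tree that contains the path $x,y,w,w'$.

The components of $T'-f-g-f'$ refine those of $T-f-f'$. So $a,b,c$ lie in three different components, out of four. Call this event $\mathcal A'$.

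The tree $T$ is determined by $(T',g')$, and $\Pr(T)=\Pr(T')B^\sharp_{g'}/B^\sharp_g$. The possible edges $g'$ have total susceptance $s_x+s_y\le2s_y$. Therefore

$$|\mathcal D(a,b,c)|\le\frac{2}{\nu_f(w)}\Pr(\mathcal A').\tag{13}$$

*Charging.* Root each spanning tree and take its heavy-light decomposition [24]. That is, each non-leaf vertex has one heavy child edge, which leads to a largest subtree, and its other child edges are light. Each vertex has at most $\log n$ light edges above it.

Let $V(u)$ consist of $u$ and the subtrees below its light child edges. Each vertex lies in at most $\log n+1$ of the sets $V(u)$.

Consider a tree edge $g\notin F$ such that the lines of $F$ at its two ends are both in the tree. Removing these three edges leaves four components. We let $g$ *charge* two of them.

- If $g$ is light, it charges the two components below it.
- If $g$ is heavy, then for each end $u$ it charges one component on the side of $u$ that is contained in $V(u)$. If the line at $u$ is a light child edge, this is the subtree below that line. Otherwise $g$ and that line are the parent edge and the heavy child edge of $u$, and the component of $u$ equals $V(u)$.

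Each vertex is an end of at most two heavy edges. So each vertex is charged by at most $3\log n+2$ edges $g$.

On $\mathcal A'$, at least one of $a,b,c$ is charged by $g$, because only two components are uncharged. Define

$$\tau^0_{f,w}(b)=\frac2{\nu_f(w)}\Pr(f,g,f'\in T\text{ and }g\text{ charges }b).$$

The first part of (12) follows from (13). Each edge $g$ arises from at most two pairs $(f,w)$. So the sum in (12) is at most $4(3\log n+2)\le20\log n$. ∎

### E. Proof of Lemma 7

*A local test.* Let $\psi=h_f-\gamma h_{f'}$ with $|\gamma|\le1/\eta$. By (7), we can evaluate an estimate $\hat\psi$ within $\eta$ of $\psi$.

Given a budget $V$, search the graph from the endpoints of $f$ and $f'$. Put a visited bus in a set $W$ if $|\hat\psi|\ge3\eta$ there, and continue the search only from buses of $W$. Stop with failure as soon as $\mu(W)>V$. Since $\mu\ge\deg$, the test uses $O(V+1)$ evaluations. It has two properties:

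- It succeeds whenever $\mu\{|\psi|\ge2\eta\}\le V$, because $W$ is contained in this set.
- If it succeeds, then $|\psi|<4\eta$ outside $W$.

For the second property, note that $\psi(o)=0$ and that $\psi$ is harmonic away from the four endpoints. By the maximum principle, every component of $\{\psi\ge4\eta\}$ or of $\{\psi\le-4\eta\}$ contains one of these endpoints. The search therefore finds that whole component.

*One round.* Initially all lines are active. Suppose that $N$ lines are active, and set

$$V=\frac{240\,\mu(\mathcal N)\log n}{\eta^2N}.$$

First test every active line with $\gamma=0$. Each line that passes becomes an inactive root, with the set $W$ found by the test. If $V\ge\mu(\mathcal N)$, all lines pass. If fewer than $N/2$ lines remain, the round ends.

Otherwise $N_1\ge N/2$ lines remain. Choose a uniformly random subset $F'$ of $\lfloor N_1/2\rfloor$ of them. Contract the endpoints of all lines in $F'$ to one vertex, and sample a random spanning tree. By (F1), the tree path from any other bus enters this set of endpoints with the first-hit distribution of the random walk.

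For each remaining $f\notin F'$, its two endpoints thus give two candidates $f'\in F'$. Test both, with all multiples $\gamma$ of $\eta$ in $[-1/\eta,1/\eta]$. If some test succeeds, assign $f$ to the group of that $f'$, and record the coefficient $\gamma'_f$ and the set $W'_f$. The line $f'$ belongs to its own group, with $\gamma'_{f'}=1$ and $W'_{f'}=\emptyset$.

In each group, keep active a member $r$ with the largest $|\gamma'_r|$. Every other member $f$ becomes an inactive child of $r$, with

$$\gamma_f=\gamma'_f/\gamma'_r,\qquad W_f=W'_f\cup W'_r.$$

Subtracting the two tested relations gives the first part of (9). The round adds at most $2VN=O(m\eta^{-2}\log m)$ to $\sum_f\mu(W_f)$. It takes time $m\Lambda(\eta)$.

*Progress.* Let $f$ be uniform among the remaining lines outside $F'$, and put $F=F'\cup\{f\}$. Given $F$, the line $f$ is uniform in $F$, and $|F|\ge N/4$.

Draw $w$ from $\nu_f$. By item 3 of Lemma 6 and Markov's inequality, the set $W^*=\{\tau_{f,w}>\eta^2\}$ has $\mu(W^*)\le V$ with probability at least $1/2$. By item 1, one of our two candidates arises from such a $w$ with probability at least $1/4$.

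That candidate $f'$ failed the test with $\gamma=0$, so $\mu\{|h_{f'}|\ge2\eta\}>V$. Hence some bus $a\notin W^*$ has $|h_{f'}(a)|\ge2\eta$. Put $\gamma=h_f(a)/h_{f'}(a)$, so that $|\gamma|\le1/(2\eta)$. Item 2 gives

$$|h_f(b)-\gamma h_{f'}(b)|\le\frac{2\eta^2}{2\eta}=\eta\qquad\text{for all }b\notin W^* .$$

Rounding $\gamma$ to a multiple of $\eta$ adds at most $\eta/2$ to this bound. So one of the tests succeeds.

At least $N/4$ lines look for a group, and each success makes one line inactive. In expectation, every round therefore removes at least $N/16$ active lines. With high probability none remain after $O(\log m)$ rounds.

A parent becomes inactive in a later round than its child, so the depth is $O(\log m)$. Summing over the rounds gives the second part of (9). ∎
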